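\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Ex}{Example}
\newtheorem{Lemma}[Ex]{Lemma}
\newtheorem{Prop}[Ex]{Proposition}

\title{Ladders and the weak Whyburn property in $P$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bella, Costantini and Spadaro proved that there is a completely regular $P$-space of size continuum which is not weakly Whyburn. We give a short proof based on a ladder system and the pressing down lemma. It yields, in ZFC, an example of every uncountable cardinality. In particular, a problem of Pelant, Tkachenko, Tkachuk and Wilson has a negative answer without CH. The example of size $\aleph_1$ is a product of two Whyburn $P$-spaces, one of which is Lindel\"of.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, spaces are Hausdorff and we work in ZFC. For standard terminology see \cite{E} and \cite{J}.

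A \emph{$P$-space} is a space whose $G_\delta$ subsets are open. A set $F$ is \emph{almost closed and converges to $x$} if $\overline F\setminus F=\{x\}$. A space is \emph{weakly Whyburn} if every non-closed set $A$ contains an almost closed set converging to some point of $\overline A\setminus A$. It is \emph{Whyburn} if this point can always be prescribed.

Pelant, Tkachenko, Tkachuk and Wilson asked whether regular $P$-spaces of size $\aleph_1$ must be weakly Whyburn \cite[Problem 3.6]{PTTW}. Bella, Costantini and Spadaro \cite{BCS} constructed a completely regular non-weakly Whyburn $P$-space of size $\mathfrak c$, which settles the problem under CH. They gave two constructions. One topologizes the tree ${}^{\le\omega}\omega_1$ by neighbourhoods indexed by the functions ${}^{<\omega}\omega_1\to\omega_1$. The other builds a Baire $P$-space and then duplicates it modulo nowhere dense sets, following Gruenhage and Tamano; they report that Murtinov\'a \cite{M} found a similar example independently. They also obtained an example of size $\aleph_2$ from a weak Kurepa tree, and asked for ZFC examples of sizes $\aleph_1$ and $\aleph_2$. Duplicating the space of finite subsets of $\omega_1$ gives a non-weakly Whyburn space of size $\aleph_1$ in which countable sets are closed \cite[Lemma 2.2]{S}, but this is not a $P$-space.

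We give one example that covers all these cardinalities. It is a product of two familiar spaces, so its separation properties and the $P$-space property are immediate. No recursion or category argument is needed, and all the combinatorics is in the few lines of Lemma~\ref{root}.

The ingredients are old. The first factor is Pol's ladder space, studied by Telg\'arsky in \cite[Section 7]{T}; see also \cite[Example 3.4]{AD}. The device of placing the graph of a function in a product with a space having a single non-isolated point is taken from the weak Kurepa example of \cite{BCS}. Lemma~\ref{root} is a variant of the pressing down proof of the $\Delta$-system lemma. What appears to be new is the pairing of Pol's space with the club filter.

\section{A non-weakly Whyburn $P$-space of size $\aleph_1$}

Let $\Lambda$ be the club of nonzero countable limit ordinals. For each $\alpha\in\Lambda$ fix a \emph{ladder} $C_\alpha$, that is, a cofinal subset of $\alpha$ of order type $\omega$. Thus $C_\alpha\cap\beta$ is finite whenever $\beta<\alpha$.

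We use two textbook facts about $\omega_1$ \cite[Chapter 8]{J}. A countable union of nonstationary sets is nonstationary. By Fodor's pressing down lemma, a function $f$ with $f(\alpha)<\alpha$ on a stationary set is constant on a stationary subset.

\begin{Lemma}\label{root}
Let $S\subseteq\Lambda$ be stationary and let $\gamma<\omega_1$. There is a finite set $s\subseteq\omega_1$, with $s\not\subseteq\gamma$, such that
\[
S(s,\beta)=\{\alpha\in S: C_\alpha\cap\beta=s\}
\]
is stationary for uncountably many $\beta<\omega_1$.
\end{Lemma}

\begin{proof}
Pressing down $\alpha\mapsto\min(C_\alpha\setminus\gamma)$, for $\alpha\in S$ above $\gamma$, we find $\xi\ge\gamma$ which belongs to $C_\alpha$ for stationarily many $\alpha\in S$. Each $\beta\in\Lambda$ above $\xi$ has only countably many finite subsets, so one of them, say $s_\beta$, contains $\xi$ and makes $S(s_\beta,\beta)$ stationary. Pressing down $\beta\mapsto\max s_\beta$, we get uncountably many $\beta$ with the same value of $\max s_\beta$. Only countably many finite sets have this maximum, so uncountably many $\beta$ give the same set $s=s_\beta$. Finally $s\not\subseteq\gamma$, because $\xi\in s$.
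\end{proof}

\begin{Ex}\label{main}
For every uncountable cardinal $\kappa$, and in particular for $\kappa=\mathfrak c$, there is a completely regular $P$-space of cardinality $\kappa$ which is not weakly Whyburn.
\end{Ex}

\begin{proof}
Let $L$ consist of the finite subsets of $\omega_1$ and the ladders $C_\alpha$, with basic open sets
\[
[x,\beta]=\{y\in L: y\cap\beta=x\cap\beta\}\qquad(x\in L,\ \beta<\omega_1).
\]
For fixed $\beta$ these sets partition $L$. The partitions get finer as $\beta$ grows, and together they separate points. Since countable subsets of $\omega_1$ are bounded, $L$ is a zero-dimensional Hausdorff $P$-space.

Let $Y=\Lambda\cup\{\infty\}$, where the points of $\Lambda$ are isolated and the neighbourhoods of $\infty$ are the sets $Y\setminus N$ with $N\subseteq\Lambda$ nonstationary. This too is a zero-dimensional Hausdorff $P$-space. Hence $X=L\times Y$ is a completely regular $P$-space, and $|X|=\aleph_1$.

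For $S\subseteq\Lambda$ put
\[
A_S=\{(C_\alpha,\alpha):\alpha\in S\},
\]
and let $A=A_\Lambda$. Each open set $L\times\{\alpha\}$ contains just one point of $A$, so $\overline A\setminus A\subseteq L\times\{\infty\}$.

\emph{If $S$ is nonstationary, then $\overline{A_S}\setminus A$ is empty.} Indeed, the open set $L\times(Y\setminus S)$ contains $L\times\{\infty\}$ and misses $A_S$.

\emph{If $S$ is stationary, then $\overline{A_S}\setminus A$ is uncountable.} Given $\gamma<\omega_1$, take $s$ as in Lemma~\ref{root}, and let $U=[s,\beta]\times(Y\setminus N)$ be a basic neighbourhood of $(s,\infty)$. Increasing $\beta$, we may assume that $S(s,\beta)$ is stationary. Any $\alpha\in S(s,\beta)\setminus N$ then gives $(C_\alpha,\alpha)\in U\cap A_S$. So $(s,\infty)\in\overline{A_S}\setminus A$. As $s\not\subseteq\gamma$ and $\gamma$ was arbitrary, there are uncountably many such $s$.

Taking $S=\Lambda$, we see that $A$ is not closed. Every subset of $A$ has the form $A_S$, so no subset of $A$ has exactly one closure point outside $A$. Therefore $X$ is not weakly Whyburn. The same set $A$ works in the topological sum of $X$ and a discrete space of size $\kappa$.
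\end{proof}

For $\kappa=\mathfrak c$ one may instead let $L$ consist of all countable subsets of $\omega_1$; the proof is unchanged. The cases $\kappa=\aleph_1$ and $\kappa=\aleph_2$ answer the two questions of \cite{BCS} recalled above, and the former settles \cite[Problem 3.6]{PTTW} in ZFC. The size $\aleph_1$ is optimal, since countable $P$-spaces are discrete.

\section{Products of Whyburn $P$-spaces}

It is shown in \cite[Section 3]{BCS} that a product of two Lindel\"of $P$-spaces is weakly Whyburn if one factor is Whyburn and the other is weakly Whyburn. Our example also shows that it is not enough for just one factor to be Lindel\"of. The properties of $L$ needed for this are known \cite{T,PTTW}, and we include their proofs.

\begin{Prop}
There are two completely regular Whyburn $P$-spaces of size $\aleph_1$, one of them Lindel\"of, whose product is not weakly Whyburn.
\end{Prop}

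\begin{proof}
Take $L$ and $Y$ from the proof of Example~\ref{main}. The space $Y$ is Whyburn because it has only one non-isolated point.

To see that $L$ is Whyburn, let $B\subseteq L$ and $x\in\overline B\setminus B$. Choose $b_\beta\in B\cap[x,\beta]$ for each $\beta<\omega_1$, and let $F=\{b_\beta:\beta<\omega_1\}$. Then $x\in\overline F$. Countable subsets of $L$ are closed, so $\overline F\subseteq[x,\beta]\cup\{b_\eta:\eta<\beta\}$ for every $\beta$. Hence $\overline F\setminus F=\{x\}$.

Now let $\mathcal U$ be an open cover of $L$. For each finite $s\subseteq\omega_1$ choose $\beta_s$ such that $[s,\beta_s]$ lies in a member of $\mathcal U$. Take $\delta<\omega_1$ with $\beta_s\le\delta$ for all finite $s\subseteq\delta$. If $x\in L$ is not one of the countably many ladders $C_\alpha$ with $\alpha\le\delta$, then $s=x\cap\delta$ is finite and $x\in[s,\delta]\subseteq[s,\beta_s]$. Since $\delta$ has countably many finite subsets, $\mathcal U$ has a countable subcover.
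\end{proof}

\end{document}
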